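# Optimal scaling of nuclear memory registers with gate time and isotopic fraction in silicon carbide

Claude

*Autonomous unpublished manuscript*

**The number of nuclear memories that a spin defect can address depends on the gate time $T$ and the isotopic fraction $c$. Simulations of decoupling gates in silicon carbide (SiC) found that it grows sublinearly with $T$ and peaks at an intermediate $c$. Here we determine this number, up to constant factors at fixed fidelity, for arbitrary control of the electron and arbitrary uniform fields on independent nuclei. It scales as $(cT)^{3/4}$, whereas microwave-only gates cannot exceed $(cT)^{2/3}$ and frequency-selective gates cannot exceed $(cT)^{1/2}$. The optimum is attained by an explicit gate in which a radio-frequency field cancels the hyperfine field of one nucleus. We also find the tight law for memories with a small parallel hyperfine coupling. Their number keeps growing at least as $c^{1/2}$, so spectral crowding does not impose an optimal isotopic fraction once the control is optimized.**

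Weakly coupled nuclear spins can store quantum states while a defect's electron spin is repeatedly reset, which makes them useful memories for quantum networks<sup>1</sup>. They are usually addressed by dynamical decoupling (DD) of the electron<sup>2,3</sup>, or by decoupling interleaved with radio-frequency (RF) pulses (DDRF)<sup>4,5</sup>. Both methods select a nucleus by its precession frequency, and crosstalk remains a central constraint in current registers<sup>6</sup>.

Bourassa *et al.*<sup>7</sup> controlled single $^{29}$Si nuclei with a divacancy in SiC and computed how many nuclei XY8 gates can isolate. They predicted an optimal isotopic fraction, with natural SiC too crowded to yield memories with low hyperfine coupling. Later studies examined other defects and sequences<sup>8–10</sup>. These counts refer to particular families of gates, and frequency is not the only label a nucleus carries. Perlin *et al.*<sup>11</sup> used the azimuth of the hyperfine field to separate two nuclei of equal frequency, while still rejecting the rest of the bath spectrally. RF driving has also been combined with DD gates<sup>12</sup>. To our knowledge, no scaling of register size has been established for such schemes, and the best possible scaling is unknown.

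In this work, we bound the register size for every control protocol and construct a gate that matches the bound. The gate resolves all three components of the hyperfine vector, and its error estimate includes every nucleus in the crystal. All results are analytical, with proofs given in Methods.

**Counting usable memories**

We consider a spin-1 defect and one species of spin-1/2 nuclei. The nuclei occupy the sites of a lattice of density $\rho$ independently, with probability $c\le 1/2$. The Hamiltonian is

$$H(t)=H_e(t)+\sum_j\left[S_z\mathbf A_j+\omega_L\hat{\mathbf z}+\mathbf b(t)\right]\cdot\mathbf I_j,\qquad \mathbf A(\mathbf r)=\frac{K}{r^3}\left(3\cos\theta\,\hat{\mathbf r}-\hat{\mathbf z}\right).\tag{1}$$

Here $\mathbf A_j=\mathbf A(\mathbf r_j)$ is the point-dipole hyperfine vector, with parts $A_\parallel$ along $\hat{\mathbf z}$ and $\mathbf A_\perp$ across it. The electron Hamiltonian $H_e(t)$ and the uniform field $\mathbf b(t)$ are arbitrary and may include instantaneous pulses. As in the memory count of ref. 7, Eq. (1) omits couplings between nuclei. Our lower bound remains valid when they are restored.

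We call nucleus $j$ *usable* if some control of duration at most $T$ has process fidelity $F\ge1-\varepsilon$ with a gate $C_j\otimes V$. The gate $C_j$ acts on an electron qubit and nucleus $j$, and equals a CNOT up to single-qubit rotations. The factor $V$ is any unitary on the other nuclei. The fidelity is the squared overlap of Choi states, taken over the electron qubit and all nuclei. The control may depend on $j$ and on the whole nuclear configuration.

Let $N$ be the expected number of usable nuclei with $|A_\parallel|\le A_c$. The cutoff selects memories that tolerate electron resets<sup>1</sup>. Ref. 7 took $A_c=2\pi\cdot60$ kHz, and we also allow $A_c=\infty$. The isotopic fraction enters through the rate $\lambda=c\rho K$. We write $X\lesssim Y$ when $X\le CY$ for a constant $C$ that depends only on the lattice geometry.

Our main result is the following. *Let $0<\varepsilon\le0.1$ and $L=\ln(1/\varepsilon)$, and suppose that $\lambda T/L^2$ and $A_cT/L^2$ exceed a sufficiently large constant. Then, in every sufficiently large crystal,*

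$$\Phi(T/L^2)\;\lesssim\;N\;\lesssim\;\Phi(T),\qquad \Phi(T)=\min\left\{(\lambda T)^{3/4},\;A_cT\,(\lambda T)^{1/2}\right\}.\tag{2}$$

At fixed fidelity the two sides agree up to a constant, with no logarithm of the gate time or of the crystal size.

**Limits from nuclear indistinguishability**

Exchanging two nuclei changes Eq. (1) only through the difference of their hyperfine vectors. A gate on one of them must therefore last long enough to reveal that difference. If nucleus $j$ is usable, every other nucleus $i$ satisfies (Methods)

$$|\mathbf A_i-\mathbf A_j|\ge\kappa/T,\qquad \kappa=\tfrac{\pi}{4}-2\arcsin\sqrt{\varepsilon}>0.14 .\tag{3}$$

Restricted controls see fewer coordinates. When $\mathbf b=0$, the azimuth of each $\mathbf A_j$ can be rotated away, so Eq. (3) applies to the pairs $(A_\parallel,|\mathbf A_\perp|)$. In the secular model used to design DDRF gates<sup>5</sup>, $\mathbf A_\perp$ is dropped, so Eq. (3) applies to $A_\parallel$ alone.

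With $d$ visible coordinates, at most of order $(aT)^d$ usable nuclei have $|\mathbf A|\le a$. On average, only of order $\lambda/a$ nuclei are coupled more strongly than $a$. Balancing these two counts gives the exponent $d/(d+1)$ in Table 1.

| Control | $d$ | Bound on $N$ for any $A_c$ | Additional bound for finite $A_c$ |
|---|---|---|---|
| Frequency-selective ($\mathbf A_\perp$ dropped), including DDRF | 1 | $(\lambda T)^{1/2}$ | $A_cT$ |
| Microwave-only ($\mathbf b=0$), including XY8 | 2 | $(\lambda T)^{2/3}$ | $A_cT(\lambda T)^{2/5}$ |
| Unrestricted | 3 | $(\lambda T)^{3/4}$ | $A_cT(\lambda T)^{1/2}$ |

**Table 1 | Upper bounds on the register size.** The bounds hold up to constant factors for $\lambda T\ge1$ and $A_cT\ge1$, however the pulses are optimized. The gate below attains the last row.

**Field-free-point gates**

We encode the electron qubit in $m_s=\sigma=\pm1$. Rapid electron $\pi$ pulses combined with RF control produce the effective Hamiltonian

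$$H_{\rm eff}(t)=\sum_j\left[\sigma M(t)\mathbf A_j+\mathbf u(t)\right]\cdot\mathbf I_j,\qquad M(t)\in\{0,\ \pm\mu E_\parallel,\ \pm\mu E_\perp\}.\tag{4}$$

Here $E_\parallel$ and $E_\perp$ project along and across $\hat{\mathbf z}$, and the uniform field $\mathbf u(t)$ can be chosen freely. Methods gives two realizations. One uses a high static field and weak RF, with $\mu=2/\pi$. The other uses hard RF pulses at any field, with $\mu=1/6$, and also removes the dipolar couplings between nuclei.

To address a nucleus with hyperfine vector $\mathbf a$, we choose $\mathbf u=-M\mathbf a+v(t)\hat{\mathbf n}$, where $v(t)\hat{\mathbf n}$ is a weak shaped drive. Each nucleus then sees the field

$$M(t)\mathbf D+v(t)\hat{\mathbf n},\qquad \mathbf D=\sigma\mathbf A-\mathbf a .\tag{5}$$

For $\sigma=+1$ the target feels only the drive. Any nucleus with a large mismatch $\mathbf D$ is shielded from the drive by its own residual field. We borrow the name of this *field-free point* from magnetic particle imaging<sup>13</sup>.

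The residual field also rotates the shielded nuclei. We undo this rotation by applying each pulse of length $\tau$ twice, with opposite signs of $M$ and the same drive. The gate uses two such pairs:

- The pair $P(\mathbf D)$ has $M=\pm\mu E_\parallel$, $\hat{\mathbf n}=\hat{\mathbf x}$ and area $\pi/4$ per pulse. It is close to the identity outside a slab of small $|D_\parallel|$.
- The pair $Q(\mathbf D)$ has $M=\pm\mu E_\perp$, $\hat{\mathbf n}=\hat{\mathbf z}$ and area $\pi/2$ per pulse. It is close to the identity outside a cylinder of small $|\mathbf D_\perp|$.

Reversing the sign of $v$ inverts a pair exactly. Eight pulses therefore give the commutator

$$G(\mathbf D)=PQP^{-1}Q^{-1},\tag{6}$$

which acts only where the slab and the cylinder intersect. The use of a commutator as a logical AND goes back to Barrington<sup>14</sup>. Selective echoes<sup>15</sup> and smooth envelopes<sup>16</sup> have both been used for nuclear addressing.

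At the field-free point, $P=e^{-i\pi I_x/2}$ and $Q=e^{-i\pi I_z}$. Then $QP^{-1}Q^{-1}=P$, so $G(0)=e^{-i\pi I_x}$ flips the target. Away from this point, an envelope of integer smoothness order $k\ge4$ gives

$$\|G(\mathbf D)-1\|\le g(|\mathbf D|),\qquad g(y)=17\left(\frac{\delta}{e\,y}\right)^{k},\qquad \delta=\frac{2\sqrt2\,k(k+1)}{\mu\tau}.\tag{7}$$

Very distant nuclei all undergo nearly the same small rotation $G(-\mathbf a)$. We cancel it in a ninth interval with $M=0$, so that $T=9\tau$. The result approximates a CNOT on the target, up to a phase on the electron, and the identity on all other nuclei. For any configuration, its error under Eq. (4) obeys

$$1-F\le\frac52\,g(|\mathbf a|)^2+\frac12\sum_{\sigma=\pm1}\ \sum_{j\ne{\rm target}}\min\Big\{4\mu\tau|\mathbf A_j|,\ \ g(|\sigma\mathbf A_j-\mathbf a|)+g(|\mathbf a|)\Big\}^2 .\tag{8}$$

The resolution $\delta$ scales as $1/T$ in all three directions, matching Eq. (3). Resolving three coordinates thus costs only a constant factor more time than resolving one. The pulse shapes depend on the target's hyperfine vector alone, which can be measured<sup>17</sup>. In the high-field realization, the RF Rabi frequency never exceeds $\max\{|\mathbf a|,\delta\}$.

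**Register size and isotopic fraction**

Near $|\mathbf A|\approx a$, away from the $z$ axis, the density of nuclei in hyperfine space is of order $\lambda/a^4$. A resolution cell of volume $\delta^3$ therefore contains of order one nucleus or fewer once $a\gtrsim\lambda^{1/4}\delta^{3/4}$. In Methods we show that a fixed fraction of the nuclei at this coupling are usable, which proves the lower bound in Eq. (2). Without a cutoff, the shortest gate time that provides $N$ memories thus scales as $N^{4/3}/\lambda$. By Table 1, it is at least of order $N^{3/2}/\lambda$ for microwave-only gates and $N^2/\lambda$ for frequency-selective gates.

The contrast is sharper for memories with low parallel coupling. Frequency-selective gates reach at most of order $A_cT$ of them at any concentration. In the continuum approximation of the lattice, their number eventually collapses (Methods):

$$N\le\frac{2A_cT}{\kappa}\,\zeta e^{-\zeta}\qquad\text{for}\qquad \zeta=\frac{8\pi}{9\sqrt3}\,\frac{\kappa\lambda}{A_c^2T}\ge1 .\tag{9}$$

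The field-free-point gate avoids this collapse. Nuclei near the magic angle have small, crowded values of $A_\parallel$, but their vectors $\mathbf A_\perp$ spread over a plane and remain resolvable. Wherever Eq. (2) applies, raising the isotopic fraction from $c$ to $c'\le1/2$ gives

$$N(c')\gtrsim L^{-3}\,(c'/c)^{1/2}\,N(c).$$

Up to a fidelity-dependent constant, purification therefore cannot enlarge the register. If both $^{29}$Si and $^{13}$C are present and can be driven separately, Eq. (2) holds for each species and the counts add.

These are scaling results, and we have not optimized their constants. For natural $^{29}$Si in SiC, $\lambda\approx2\pi\cdot36$ kHz, so $\lambda T\approx3\times10^2$ at $T=1.5$ ms. The proof requires $\delta\ll\lambda$, while Eq. (7) has $\delta T$ of about 800 or more. We therefore claim no advantage at the millisecond gate times of ref. 7, and our results do not contradict the optimum computed there for XY8 gates. Much longer gates are conceivable, since divacancy coherence has reached five seconds in purified material<sup>18</sup>.

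The model also assumes ideal, fast pulses and omits contact couplings and paramagnetic noise. Finally, the upper bounds concern nuclei addressed through their own hyperfine coupling. Protocols that exploit couplings between nuclei<sup>19</sup> or external field gradients lie outside them.

**Conclusion**

One electron spin can address of order $(\lambda T)^{3/4}$ independent nuclear memories in gate time $T$, and no combination of electron control and uniform fields does better. An eight-pulse sequence followed by a global rotation attains this scaling, which exceeds that of every microwave-only or frequency-selective gate. The same sequence is optimal when the parallel hyperfine coupling is restricted. For long gates, spectral crowding is thus a limitation of the control scheme, and the best isotopic fraction is set by other constraints such as pulse quality and the available decoupling rate.

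**Methods**

*Lattice counting*

The crystal is a finite ball centred on the defect, and all constants are independent of its radius. No site lies at the origin. We assign to each site a cell of volume $1/\rho$ within distance $\ell$ of it, so that the cells tile space away from the defect. The product $\rho\ell^3$ is a lattice constant.

A ball of radius $R$ about the defect contains $\lesssim\rho R^3$ sites. Since $K/r^3\le|\mathbf A|\le2K/r^3$, the expected number of nuclei with $|\mathbf A|\ge y$ is

$$N_>(y)\lesssim\lambda/y .\tag{10}$$

Now require also $|A_\parallel|\le A_c$, and put $R=(2K/y)^{1/3}$. The zeros of $3\cos^2\theta-1$ are simple, so these sites lie within distance $\lesssim A_cR^4/K$ of the magic-angle cone. If there are any such sites, then $R\gtrsim\ell$ and their cells fill a volume $\lesssim R^2(A_cR^4/K+\ell)$. Multiplying by $c\rho$ gives the expected number

$$N_>(y,A_c)\lesssim\lambda A_c/y^2+(\lambda/y)^{2/3}.\tag{11}$$

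*Upper bounds*

Let $U$ be the propagator of a control that makes nucleus $j$ usable, and let $\Pi$ exchange nuclei $i$ and $j$. The propagator $\Pi U\Pi$ is generated by $\Pi H\Pi$, and

$$\|H-\Pi H\Pi\|=\|S_z(\mathbf A_i-\mathbf A_j)\cdot(\mathbf I_i-\mathbf I_j)\|=|\mathbf A_i-\mathbf A_j| .$$

We measure distances between Choi states by the angle $\arccos|\langle\psi|\psi'\rangle|$, which is a metric. The Mandelstam–Tamm bound<sup>20</sup>, applied in the interaction picture of $H$, shows that $U$ and $\Pi U\Pi$ are at most $T|\mathbf A_i-\mathbf A_j|$ apart.

By assumption, $U$ is within $\arcsin\sqrt\varepsilon$ of $C_j\otimes V$. Hence $\Pi U\Pi$ is within the same angle of the exchanged gate $C_i\otimes V'$. Consider the cut separating the electron and nucleus $j$ from all other nuclei. Across it, the Choi state of $C_j\otimes V$ is a product. That of $C_i\otimes V'$ has no Schmidt coefficient above $1/\sqrt2$, because a CNOT has two equal coefficients and tensoring with $V'$ cannot increase the largest. The two ideal gates are therefore at least $\pi/4$ apart, and the triangle inequality gives Eq. (3).

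For $\mathbf b=0$, first rotate each nucleus about $z$ to bring its $\mathbf A_\perp$ onto the positive $x$ axis. This preserves both the Zeeman term and the form $C_j\otimes V$, so the argument applies with $d=2$. When $\mathbf A_\perp$ is dropped, it applies directly with $d=1$.

The usable nuclei thus centre disjoint $d$-dimensional balls of radius $\kappa/2T$. For $aT\ge1$ and $A_cT\ge1$, comparing volumes shows that the number with $|\mathbf A|\le a$ and $|A_\parallel|\le A_c$ is

$$\lesssim T\min\{a,A_c\}\,(aT)^{d-1}.$$

We bound the remaining nuclei by Eq. (10) or Eq. (11) with $y=a$. Using Eq. (10) with $aT=(\lambda T)^{1/(d+1)}$ gives the third column of Table 1. The last column follows from Eq. (11), with $aT=(\lambda T)^{1/4}$ for $d=3$, $aT=(\lambda T)^{2/5}$ for $d=2$, and $a\to\infty$ for $d=1$.

For Eq. (9), replace the lattice by a Poisson process of density $c\rho$. Integrating Eq. (1) over angles shows that the values of $A_\parallel$ have density $\Gamma(A)=8\pi\lambda/(9\sqrt3A^2)$ for either sign. A usable value needs an empty interval of length $\kappa/T$ on the side towards zero, where the density is larger. Hence

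$$N\le2\int_0^{A_c}\Gamma\,e^{-\kappa\Gamma/T}\,dA .$$

When $\zeta=\kappa\Gamma(A_c)/T\ge1$, the integrand is largest at $A_c$, which gives Eq. (9).

*Synthesis of the effective Hamiltonian*

For two Hamiltonians $H'$ and $H''$, put $\Lambda(t)=\int_0^t(H'-H'')\,dt'$. Integrating Duhamel's formula by parts gives<sup>21</sup>

$$\|U'(T)-U''(T)\|\le\max_t\|\Lambda(t)\|\left[1+\int_0^T(\|H'\|+\|H''\|)\,dt\right].\tag{12}$$

In a finite crystal, a bounded and rapidly cycled Hamiltonian therefore reproduces its cycle average with an error that vanishes with the cycle time. Electron $\pi$ pulses between $m_s=\pm1$ replace $\sigma$ by $s(t)\sigma$, where $s(t)=\pm1$ can be chosen freely.

In the high-field realization, use the nuclear frame rotated about $z$ by $\phi(t)=\omega_Lt-\int_0^tu_z\,dt'$, and apply $\mathbf b=R_z(\phi)\mathbf u_\perp$. Nucleus $j$ then sees the field $s\sigma R_z(-\phi)\mathbf A_j+\mathbf u$. The choice $s=\pm\,{\rm sgn}\cos\phi$ makes $sR_z(-\phi)$ average to $\pm(2/\pi)E_\perp$. A modulation with period $\pi$ in $\phi$ and mean $\pm2/\pi$ or $0$ gives $\pm(2/\pi)E_\parallel$ or $0$. For each crystal and gate, Eq. (12) then yields Eq. (4) with an error $O(1/\omega_L)$.

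In the hard-pulse realization, cycle the nuclei through the twelve rotations $h$ of the tetrahedral group for equal times, a standard form of dipolar decoupling<sup>22,23</sup>. These matrices are the cyclic permutations of the axes combined with an even number of sign changes. In frame $h$, a field $\mathbf B$ becomes $h\mathbf B$ and a dipolar tensor $J$ becomes $hJh^{\mathsf T}$. We have $\sum_hh=0$, and $\sum_hhJh^{\mathsf T}=0$ for symmetric traceless $J$. The Zeeman term and all dipolar couplings between the nuclei therefore average to zero.

Applying $\mathbf b=h^{\mathsf T}\mathbf u$ in frame $h$ supplies $\mathbf u$. If $s$ has mean $s_h\in[-1,1]$ in that frame, then $M=\frac1{12}\sum_hs_hh$. Direct summation gives

$$s_h=\pm\tfrac12h_{zz}\ \Rightarrow\ M=\pm\tfrac16E_\parallel,\qquad s_h=\pm\tfrac12(h_{xx}+h_{yy})\ \Rightarrow\ M=\pm\tfrac16E_\perp ,$$

and $s_h=0$ gives $M=0$. A second nuclear species is decoupled by its own, faster cycle. This realization works at any fixed $\omega_L$, and it is the one used for Eq. (2).

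*Pulse selectivity*

Let $v$ be $\alpha$ times the convolution of $k+1$ unit-area rectangles of width $\tau/(k+1)$, where $\alpha\le\pi/2$ is the pulse area. This envelope is supported on $[0,\tau]$, is symmetric in time, and is at most $\alpha(k+1)/\tau$. Placing each derivative on a different rectangle gives

$$\int|v^{(m)}|\,dt\le\alpha\nu^m\quad(0\le m\le k),\qquad \nu=2(k+1)/\tau .\tag{13}$$

Let $W[\boldsymbol\Delta,v]$ be the propagator of $(\boldsymbol\Delta+v(t)\hat{\mathbf n})\cdot\mathbf I$, where $\boldsymbol\Delta\perp\hat{\mathbf n}$. A pair is $Y=W[-\boldsymbol\Delta,v]\,W[\boldsymbol\Delta,v]$, with $\boldsymbol\Delta=\mu E_\parallel\mathbf D$ for $P$ and $\boldsymbol\Delta=\mu E_\perp\mathbf D$ for $Q$. Time symmetry gives $W[\boldsymbol\Delta,v]^{-1}=W[-\boldsymbol\Delta,-v]$, so replacing $v$ by $-v$ inverts $Y$.

For $\Delta=|\boldsymbol\Delta|>0$, let $Z=2\boldsymbol\Delta\cdot\mathbf I/\Delta$ and $W=W[\boldsymbol\Delta,v]$. Conjugation by $Z$ reverses $v$, so $Y=ZW^{-1}ZW$. It follows that

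$$\|Y-1\|=\|ZW-WZ\|=2|\beta| ,\tag{14}$$

where $\beta$ is an off-diagonal element of $W$ in the eigenbasis of $Z$. Up to a phase and the sign of $\Delta$, the Dyson series for this element is

$$\beta=\sum_{p\ {\rm odd}}\left(\frac{-i}{2}\right)^{p}\int_{t_1<\dots<t_p}v(t_1)\cdots v(t_p)\,e^{i\Delta(t_1-t_2+\dots+t_p)}\,d^pt ,$$

with $v$ extended by zero to the real line.

The integration domain is invariant under a common shift of all times. We may therefore integrate by parts $k$ times with $\partial=\sum_i\partial/\partial t_i$, without boundary terms. Because $p$ is odd, $\partial$ multiplies the exponential by $i\Delta$.

The function $|\partial^k\prod_iv(t_i)|$ is symmetric in its arguments. By the Leibniz rule and Eq. (13), its integral over the ordered domain is at most $\alpha^p(p\nu)^k/p!$. Using $p^k\le(k/e)^ke^p$, we obtain

$$|\beta|\le\left(\frac{k\nu}{e\Delta}\right)^k\sinh\frac{e\alpha}{2}\le4.2\left(\frac{k\nu}{e\Delta}\right)^k.\tag{15}$$

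At least one of $|D_\parallel|$ and $|\mathbf D_\perp|$ is at least $|\mathbf D|/\sqrt2$. Moreover,

$$\|G-1\|=\|PQ-QP\|\le2\min\{\|P-1\|,\|Q-1\|\}.$$

Combining this with Eqs. (14) and (15) proves Eq. (7).

*Gate error*

For electron state $\sigma$, nucleus $j$ undergoes the SU(2) rotation $G(-\mathbf a)^{-1}G(\sigma\mathbf A_j-\mathbf a)$. Let $\xi_{\sigma j}$ be its operator-norm distance from the ideal rotation, which is $G(0)$ for the target when $\sigma=+1$ and the identity otherwise.

For the target, Eq. (7) gives $\xi_+\le g(|\mathbf a|)$ and $\xi_-\le2g(|\mathbf a|)$. For any other nucleus it gives $\xi_{\sigma j}\le g(|\sigma\mathbf A_j-\mathbf a|)+g(|\mathbf a|)$. Duhamel's formula over the eight pulses also gives $\xi_{\sigma j}\le4\mu\tau|\mathbf A_j|$ for these nuclei.

Two SU(2) matrices at distance $\xi$ have normalized trace overlap $1-\xi^2/2$. Therefore

$$F=\Big|\tfrac12\sum_\sigma\prod_j\left(1-\tfrac12\xi_{\sigma j}^2\right)\Big|^2\ge1-\tfrac12\sum_{\sigma,j}\xi_{\sigma j}^2 .$$

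The inequality is trivial if its right side is negative. Otherwise every factor lies in $[0,1]$, and we use $\prod(1-x_j)\ge1-\sum x_j$. This proves Eq. (8).

*Lower bound*

Define

$$q=\lambda/\delta,\qquad a_0=4\delta q^{1/4},\qquad w=\min\{A_c,a_0\},\qquad R=(K/a_0)^{1/3}.$$

We assume that $q$ and $A_c/\delta$ exceed a large constant, and that the crystal radius exceeds $2R$. The candidate targets are the sites whose hyperfine vectors lie in

$$\mathcal W=\{a_0\le|\mathbf A_\perp|\le2a_0,\ \ |A_\parallel|\le w\}.$$

We first describe the map from position to hyperfine vector. For $0<\theta<\pi/2$, the vector $\mathbf A(\mathbf r)$ has the same azimuth as $\mathbf r$. Its polar angle is $\theta+\arctan(\tfrac12\tan\theta)$, which increases from $0$ to $\pi$ with positive derivative. Also $\mathbf A(-\mathbf r)=\mathbf A(\mathbf r)$, and polar and equatorial sites map to the $z$ axis.

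Every vector off the $z$ axis thus has exactly two preimages $\pm\mathbf r(\mathbf A)$, with $\mathbf r(\mathbf A)$ a smooth local diffeomorphism. By homogeneity, this map scales lengths by factors comparable to $R/a_0$ on the set $a_0/2\le|\mathbf A_\perp|\le3a_0$, $|A_\parallel|\le2a_0$. The resolution $\delta$ then corresponds to the distance

$$R\delta/a_0=(256\,c\rho)^{-1/3}\gtrsim\ell .\tag{16}$$

This has two consequences. First, for $\mathbf a\in\mathcal W$ and $\delta\le y\le a_0/4$,

$$\#\{\text{sites with }|\sigma\mathbf A-\mathbf a|\le y\}\lesssim(y/\delta)^3/c ,\tag{17}$$

because these sites lie in two balls of radius $\lesssim Ry/a_0$.

Second, a displacement by $\ell$ changes $\mathbf A$ by $\lesssim\delta\ll w$ in this region. Consider the subset of $\mathcal W$ with $5a_0/4\le|\mathbf A_\perp|\le7a_0/4$ and $|A_\parallel|\le w/2$. Its preimage has volume $\gtrsim R^3w/a_0$, and every cell meeting that preimage belongs to a candidate site. The expected number of occupied candidates is therefore

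$$\gtrsim\lambda w/a_0^2\gtrsim\min\{q^{3/4},\ (A_c/\delta)\,q^{1/2}\}=\Phi(1/\delta).\tag{18}$$

Now fix an occupied candidate with hyperfine vector $\mathbf a$. Condition on all other sites with $|\sigma\mathbf A-\mathbf a|\le\delta$ being empty, for both signs of $\sigma$. By Eq. (17) and $c\le1/2$, this event has probability at least $(1-c)^{C/c}\ge4^{-C}$. The remaining sites are still occupied independently. Put

$$\eta=g(a_0/4)=17e^{-k}q^{-k/4}\le17e^{-k}/q .$$

The target contributes $\lesssim\eta^2$ to Eq. (8). We split the other terms into two groups.

For nuclei with $\delta<|\sigma\mathbf A-\mathbf a|\le a_0/4$, use shells with inner radius $2^m\delta$ and outer radius at most $2^{m+1}\delta$. By Eq. (17), shell $m$ holds $\lesssim8^m$ nuclei on average. Each has $\xi\le2g(2^m\delta)=34e^{-k}2^{-mk}$. The expected sum of $\xi^2$ over all shells is $\lesssim e^{-2k}$.

Every remaining nucleus has $\xi\le\min\{4\mu\tau|\mathbf A|,2\eta\}$. By Eq. (10), the expected sum of $\xi^2$ over these nuclei is at most

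$$\int_0^{2\eta}2y\,N_>\!\left(\frac{y}{4\mu\tau}\right)dy\lesssim\lambda\mu\tau\eta\lesssim k^2q\,\eta\lesssim k^2e^{-k}.$$

This estimate is independent of both $q$ and the crystal size.

The conditional expectation of the right side of Eq. (8) is thus $\lesssim k^2e^{-k}\lesssim e^{-k/2}$. Choosing $k=\lceil2L+C'\rceil$ with a large constant $C'$ makes it at most $\varepsilon/4$. By Markov's inequality, $1-F\le\varepsilon/2$ with conditional probability at least $1/2$. By Eq. (12), sufficiently fast cycling then keeps the error of the physical sequence below $\varepsilon$, with or without dipolar couplings between the nuclei.

Each occupied candidate is therefore usable with probability bounded below by a positive constant. Since $\tau=T/9$, this choice of $k$ makes $\delta$ comparable to $L^2/T$. The hypotheses of Eq. (2) then ensure that $q$ and $A_c/\delta$ are large, and Eq. (18) gives $N\gtrsim\Phi(T/L^2)$.
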